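\documentclass[preprint]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\cE{{\mathcal E}}
\newcommand\cH{{\mathcal H}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\lref[1]{Lemma~\ref{lem:#1}}
\newcommand\tref[1]{Theorem~\ref{thm:#1}}
\newcommand\pref[1]{Proposition~\ref{prop:#1}}
\newcommand\sref[1]{Section~\ref{sec:#1}}

\begin{document}

\title{Sharp bounds on the order of uniform hypergraphs with given domination number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n(k,\gamma)$ be the smallest order of a $k$-uniform hypergraph that has no
isolated vertices and has domination number at least $\gamma$. Bujt\'as, Patk\'os,
Tuza and Vizer proved $n(k,\gamma)=k+\Theta(k^{1-1/\gamma})$ for fixed $\gamma$ and
asked for the coefficient of the second term. We show that
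$$n(k,\gamma)=k+(1+o(1))\,\frac{\gamma}{(\gamma-1)^{1-1/\gamma}}\cdot\frac{k}{k^{1/\gamma}-1}$$
as $k\to\infty$, uniformly in $\gamma\ge2$, and for every $\gamma\ge 3$ we determine
$n(k,\gamma)$ exactly for infinitely many $k$. For $s$-domination and $s$-tuple
domination we prove that the coefficient exists, is the same in the two problems,
and is given by a Tur\'an-type constant. In particular, it equals $3(4s)^{-1/3}$ when
$\gamma=s+2$, which shows that the lower bound stated earlier fails for large $s$.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we study how few vertices a hypergraph can have when its edge size and
its domination number are prescribed.

Let $\cH=(V(\cH),\cE(\cH))$ be a hypergraph. The \textit{neighborhood} $N_v$ of a
vertex $v$ consists of $v$ and of all vertices that share an edge with $v$. A set
$D\subset V(\cH)$ is \textit{dominating} if it meets every $N_v$, and the
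\textit{domination number} $\gamma(\cH)$ is the size of a smallest such set. More
generally, $D$ is \textit{$s$-dominating} if $|D\cap N_v|\ge s$ for every $v\notin D$,
and \textit{$s$-tuple dominating} if this holds for every vertex $v$. The
corresponding minima are written $\gamma(\cH,s)$ and $\gamma_\times(\cH,s)$.

Following Bujt\'as, Patk\'os, Tuza and Vizer \cite{BPTV}, we write $n(k,\gamma)$,
$n(k,\gamma,s)$ and $n_\times(k,\gamma,s)$ for the smallest order of a $k$-uniform
hypergraph without isolated vertices in which $\gamma(\cH)$, $\gamma(\cH,s)$ and
$\gamma_\times(\cH,s)$, respectively, is at least $\gamma$. The three functions agree
for $s=1$, and always $n_\times(k,\gamma,s)\le n(k,\gamma,s)$. The main theorem of
\cite{BPTV} states that for fixed $\gamma>s\ge1$
\begin{equation}\label{eq:old}
k+k^{1-\frac1{\gamma-s+1}}\le n_\times(k,\gamma,s)\le n(k,\gamma,s)
\le k+(4+o(1))k^{1-\frac1{\gamma-s+1}},
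\end{equation}
and the coefficient of the second term is posed there as an open problem. We know of
no later improvement of \eqref{eq:old}.

The two ends of the range of $\gamma$ are covered by older results. Entringer, Goddard
and Henning \cite{EGH} found the least order of a graph in which every vertex lies
both in a clique and in an independent set of given sizes. The case of cliques of size
two amounts to $n(k,2)=k+\lceil2\sqrt{k-1}\,\rceil$. When $\gamma$ is large enough in
terms of $k$, Alon's theorem on transversals \cite{A}, together with the link between
transversals and domination due to Bujt\'as, Henning and Tuza \cite{BHT}, gives
$n(k,\gamma)=(1+o(1))k\gamma/\ln k$ as $k\to\infty$.

To state our result on ordinary domination, we put
$$\Phi(k,\gamma):=\min_{z>0}\ \sum_{i=0}^{\gamma-1}\Bigl(z^i+\frac{k-1}{z^i}\Bigr),
\qquad c_\gamma:=\frac{\gamma}{(\gamma-1)^{1-1/\gamma}}.$$
Thus $c_2=2$, $c_3=1.889\ldots$, and $c_\gamma\to1$ as $\gamma\to\infty$.

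\begin{theorem}\label{thm:main}
\textbf{(a)} For all $k,\gamma\ge2$ we have $n(k,\gamma)\ge\Phi(k,\gamma)$.

\textbf{(b)} If $\gamma\ge3$, $q$ is a prime power and
$k=(\gamma-1)q^\gamma-\gamma q^{\gamma-1}+1$, then
$$n(k,\gamma)=\lceil\Phi(k,\gamma)\rceil=(\gamma-1)(q^\gamma-1).$$

\textbf{(c)} For every fixed $\gamma\ge2$ we have
$$k+c_\gamma(k-1)^{1-1/\gamma}\le n(k,\gamma)\le
k+c_\gamma k^{1-1/\gamma}+O_\gamma\bigl(k^{1-1.95/\gamma}\bigr).$$

\textbf{(d)} As $k\to\infty$ we have, uniformly in $\gamma\ge2$,
$$n(k,\gamma)=k+(1+o(1))\,\frac{c_\gamma\, k}{k^{1/\gamma}-1}.$$
\end{theorem}

For fixed $\gamma$, the coefficient $c_\gamma$ alone could also be obtained by
optimizing the parameters in the two arguments of \cite{BPTV}. The exact values come
from a different lower bound, which goes through weighted coverings. Part
\textbf{(d)} joins the two known ends of the range in one formula.

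An exact formula for all $k$ cannot be expected at present: already for $\gamma=3$ it
would decide the existence problem for projective planes.

\begin{proposition}\label{prop:plane}
For every integer $q\ge7$ we have $n(2q^3-3q^2+1,3)\ge2(q^3-1)$, with equality if and
only if there is a projective plane of order $q$.
\end{proposition}

For $s\ge2$ a Tur\'an-type problem enters. Let $\ell\ge r\ge1$. An
\textit{$(\ell,r)$-system} is a family of subsets, called \textit{blocks}, of a finite
nonempty set $P$ such that for every sequence $(x_1,\dots,x_\ell)\in P^\ell$, with
repetitions allowed, some block contains $x_i$ for at least $r$ indices $i$. These are
the lottery systems of \cite{FSZ,S}, except that repeated points have to be served as
well. We define
$$\lambda(\ell,r):=\inf\ m\,(d/v)^r,$$
where the infimum is taken over all $(\ell,r)$-systems, and $v$, $m$ and $d$ denote the
number of points, the number of blocks and the largest size of a block.

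\begin{theorem}\label{thm:multi}
Fix $\gamma>s\ge1$ and let $r=\gamma-s$. As $k\to\infty$, both
$n_\times(k,\gamma,s)$ and $n(k,\gamma,s)$ are equal to
$$k+\bigl(C(\gamma,s)+o(1)\bigr)k^{1-\frac1{r+1}},\quad\text{where}\quad
C(\gamma,s)=c_{r+1}\,\lambda(\gamma-1,r)^{\frac1{r+1}}.$$
We have $C(\gamma,1)=c_\gamma$, $C(s+1,s)=2$ and $C(s+2,s)=3(4s)^{-1/3}$. For fixed
$r\ge2$ and $s\to\infty$ we have $C(s+r,s)=\Theta\bigl(s^{-(r-1)/(r+1)}\bigr)$.
\end{theorem}

Since $3(4s)^{-1/3}<1$ for $s\ge7$, the first inequality of \eqref{eq:old} is false
in general. Its proof in the arXiv version of \cite{BPTV} reduces to $s=1$ by means of
$\gamma_\times(\cH,s)\ge\gamma(\cH)+s-1$. That inequality yields
$n_\times(k,\gamma,s)\le n(k,\gamma-s+1)$, whereas the reverse would be needed. The
case $s=1$ of \eqref{eq:old} is not affected, and \tref{multi} confirms that the
exponent is correct for all $s$.

We prove \tref{main} and \pref{plane} in \sref{main}, and \tref{multi} in
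\sref{multi}. The questions that remain are collected in \sref{final}.

\section{Proof of \tref{main}}\label{sec:main}

We write $\theta_r(z):=1+z+\dots+z^r$. Families of blocks are indexed, so equal blocks
are counted separately.

\subsection{From domination to coverings}

The first lemma is stated for all $s$, as it is needed in \sref{multi} too. The device
of adding or removing one private vertex in each edge is taken from \cite{BHT}. Given
$s$, we call a block $B$ \textit{good} for a set $D$ if $|D\setminus B|<s$. For $s=1$
this means $D\subset B$.

\begin{lemma}\label{lem:red}
Let $k>s\ge1$ and $\gamma>s$.

\textbf{(i)} There are integers $d\ge\gamma-s$ and $m$ with
$n_\times(k,\gamma,s)=k-1+d+m$, and $m$ blocks of size $d$ on $k-1+d$ points, such that
every set of fewer than $\gamma$ points has a good block.

\textbf{(ii)} Suppose that $m$ blocks of size at most $d$ are given on at least $k-1+d$
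points, and that every set $D$ of fewer than $\gamma$ points has at least $\gamma-|D|$
good blocks. Then $n(k,\gamma,s)\le k-1+d+m$. If $s=1$, it suffices that every such $D$
has one good block.
\end{lemma}

\begin{proof}
\textbf{(i)} Let $\cH$ attain $n_\times(k,\gamma,s)$, and let $E_1,\dots,E_m$ be a
minimal family of edges covering $V(\cH)$. Each $E_i$ has a vertex $b_i$ that lies in
no other $E_j$. Put $P=V(\cH)\setminus\{b_1,\dots,b_m\}$ and $B_i=P\setminus E_i$. All
the $B_i$ have size $d:=|P|-k+1$. If $D\subset P$ has no good block, then
$|D\cap E_i|\ge s$ for all $i$. So $D$ is $s$-tuple dominating, and $|D|\ge\gamma$.
This applies to $D=P$, hence $P$ has a subset of size $\gamma-1$. A block that is good
for this subset shows $d\ge\gamma-s$.

\textbf{(ii)} After deleting points we may assume that the point set $P$ has size
exactly $k-1+d$. For each block $B_i$ take a new vertex $b_i$, and let $E_i$ consist
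of $b_i$ and of $k-1$ points of $P\setminus B_i$. Let $\cH$ have edges
$E_1,\dots,E_m$ and vertex set $\bigcup E_i$. Take $D^*\subset V(\cH)$ with
$|D^*|<\gamma$, and put $D=D^*\cap P$. Fewer than $\gamma-|D|$ of the $b_i$ belong to
$D^*$, so some $B_i$ is good for $D$ and has $b_i\notin D^*$. Now
$D^*\cap N_{b_i}\subset D\setminus B_i$ has fewer than $s$ elements, so $D^*$ is not
$s$-dominating.

Finally, let $s=1$ and suppose that $D$ lies in fewer than $\gamma-|D|$ blocks. Adding
to $D$ one point outside each of them gives a set of fewer than $\gamma$ points that
lies in no block.
\end{proof}

\subsection{Weighted coverings}

For $r\ge1$ and real $m>1$, let $z_r(m)$ be the positive solution of $\theta_r(z)=m$,
and put
$$F_r(m):=\theta_r\bigl(1/z_r(m)\bigr).$$
The function $z_r$ is the inverse of an increasing convex function, so it is
increasing and concave. Since $z\mapsto\theta_r(1/z)$ is strictly decreasing and
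convex, $F_r$ is strictly decreasing and convex on $(1,\infty)$. Note that
$F_1(m)=m/(m-1)$.

Inequalities of the following kind, with projective spaces as extremal configurations,
go back to F\"uredi \cite{F} and to Frankl and F\"uredi \cite{FF}. The case $r=2$ is
studied in detail by Hall, Horsley and Stinson \cite{HHS}. We claim no novelty for
$r=2$ or for integral $z_r(m)$, but we need all $r$ and $m$, so we give a full proof.
It combines F\"uredi's passage to a basic optimal weighting with Sch\"onheim's
induction \cite{Sch}.

\begin{lemma}\label{lem:cover}
Let $r\ge1$ and $p<1$, and let $w$ be a nonnegative weight function of total weight $1$
on a finite set $P$. If $m$ blocks, each of weight at most $p$, cover all sets of at
most $r$ points of $P$, then $m\ge2$ and
$$\frac1{1-p}\ge F_r(m).$$
\end{lemma}

\begin{proof}
The blocks cover $P$, so $mp\ge1$. This gives $m\ge2$ and settles the case $r=1$. Let
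$r\ge2$, and assume the statement for $r-1$.

Consider the bounded polytope of all nonnegative weight functions on $P$ under which
every block has weight at most $p$. The total weight has its maximum, which is at least
$1$, at a vertex of the polytope. At a vertex at least $|P|$ constraints are tight, so
at most $m$ points have positive weight. Rescaling this vertex and deleting the points
of weight zero, we may assume that $|P|\le m$ and that all weights $w_x$ are positive.
Let $\deg x$ be the number of blocks containing $x$. Then
\begin{equation}\label{eq:avg}
\sum_x w_x^2\ge\frac1m\qquad\text{and}\qquad\sum_x w_x\deg x\le mp.
\end{equation}

Fix $x\in P$ and note that $w_x\le p<1$. The blocks through $x$, with $x$ removed,
cover all sets of at most $r-1$ points of $P\setminus\{x\}$. Under the weight function
$w/(1-w_x)$ each of them has weight at most $(p-w_x)/(1-w_x)<1$. By induction,
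$\deg x\ge2$ and
\begin{equation}\label{eq:local}
\frac{1-w_x}{1-p}\ge F_{r-1}(\deg x).
\end{equation}
We multiply by $w_x$ and sum over $x$. Jensen's inequality and \eqref{eq:avg} give
\begin{equation}\label{eq:rec}
\frac{1-1/m}{1-p}\ge F_{r-1}(mp).
\end{equation}

Let $z=z_r(m)$ and $p_0=\theta_{r-1}(z)/\theta_r(z)$. Then
$$mp_0=\theta_{r-1}(z),\qquad 1-\frac1m=\frac{z\,\theta_{r-1}(z)}{\theta_r(z)},
\qquad\frac1{1-p_0}=\frac{\theta_r(z)}{z^r}=F_r(m).$$
Hence for $p=p_0$ both sides of \eqref{eq:rec} equal $\theta_{r-1}(z)/z^{r-1}$. The
left side is strictly increasing in $p$ and the right side is decreasing. Therefore
$p\ge p_0$, as required.
\end{proof}

\subsection{Putting things together}

In the rest of this section we write $r=\gamma-1$, $K=k-1$ and
$$\Psi(z):=\theta_r(z)+K\theta_r(1/z),$$
so that $\Phi(k,\gamma)=\min_{z>0}\Psi(z)$.

We begin with the lower bound \textbf{(a)}. Take the blocks given by
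\lref{red}\,(i) for $s=1$, and give all $K+d$ points the same weight. \lref{cover}
with $p=d/(K+d)$ yields $K+d\ge KF_r(m)$. Thus
\begin{equation}\label{eq:low}
n(k,\gamma)=m+K+d\ge m+KF_r(m)=\Psi\bigl(z_r(m)\bigr)\ge\Phi(k,\gamma).
\end{equation}

For the upper bounds we need two constructions. The first is that of \cite{BPTV}, with
the multiplicity of the points left free. The second is a random covering in the
spirit of \cite{A}.

\medskip
\textbf{Construction 1.} Let $q$ be a prime power and $t=\lceil K/q^r\rceil$. Replace
each point of the projective space $PG(r,q)$ by $t$ copies, and take the hyperplanes as
blocks. There are $\theta_r(q)$ blocks, of size $d=t\theta_{r-1}(q)$, on
$d+tq^r\ge d+K$ points, and any $r$ points lie in a block. By \lref{red}\,(ii) we have
$n(k,\gamma)\le K+t\theta_{r-1}(q)+\theta_r(q)$. Consequently
\begin{equation}\label{eq:up}
n(k,\gamma)\le\Psi(q)+\theta_{r-1}(q),\qquad\text{and}\qquad
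n(k,\gamma)\le\Psi(q)\ \text{ if } q^r\mid K.
\end{equation}

\textbf{Construction 2.} Let $r\ge2$, let $z>1$ be real, and put
$$d=r+\Bigl\lceil\frac{K+r}{z-1}\Bigr\rceil,\qquad v=K+d,\qquad
m=\lceil rz^r\ln v\rceil.$$
Choose $m$ subsets of size $d$ of a $v$-set, uniformly and independently. Each of them
contains a given $r$-set with probability at least $((d-r)/v)^r\ge z^{-r}$. The
expected number of uncovered $r$-sets is therefore at most $\binom vr v^{-r}<1$. Some
choice covers all $r$-sets, and \lref{red}\,(ii) gives
\begin{equation}\label{eq:rand}
n(k,\gamma)-k\le d+m.
\end{equation}

\medskip
We turn to \textbf{(b)}. Here $r\ge2$ and $K=tq^r$ with $t=rq-r-1\ge r-1$, so
$$\Psi(q)=(t+1)\theta_r(q)=r(q^{r+1}-1).$$
In view of \eqref{eq:low} and \eqref{eq:up}, it is enough to prove
\begin{equation}\label{eq:gap}
\Phi(k,\gamma)>\Psi(q)-1.
\end{equation}
We do this for every integer $q\ge2$. Let $g(u)=\Psi(e^u)$. Then
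$$g'(\ln q)=\sum_{i=1}^r iq^i-(rq-r-1)\sum_{i=1}^r iq^{r-i}=r(r+1),$$
because for $1\le j\le r$ the coefficient of $q^j$ is $j-r(r-j+1)+(r+1)(r-j)=0$. For
every real $u$ we have
$$g''(u)=\sum_{i=1}^r i^2\bigl(e^{iu}+Ke^{-iu}\bigr)\ge
M:=\frac{r(r+1)(2r+1)}{3}\sqrt K.$$
Taylor's formula now gives
$$\Psi(q)-\Phi(k,\gamma)\le\frac{g'(\ln q)^2}{2M}=\frac{3r(r+1)}{2(2r+1)\sqrt K}.$$
Recall that $K\ge(r-1)2^r$. For $r=2$ the right side is at most $9/10$. For $r\ge3$ it
is less than $3/4$, since $K\ge2^{r+1}\ge(r+1)^2$. This proves \eqref{eq:gap}.

\medskip
To prove \textbf{(c)}, consider $f(z)=z^r+K/z$. Its minimum on $z>0$ is attained at
$\zeta=(K/r)^{1/\gamma}$ and equals $\gamma\zeta^r=c_\gamma K^{1-1/\gamma}$. As
$\Psi(z)\ge k+f(z)$, the lower bound follows from \textbf{(a)}.

By the theorem of Baker, Harman and Pintz \cite{BHP}, for large $\zeta$ there is a
prime $q\in[\zeta-\zeta^{0.525},\zeta]$. We have $f'(\zeta)=0$ and
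$f''=O_\gamma(\zeta^{r-2})$ on this interval. So \eqref{eq:up} gives
$$n(k,\gamma)\le k+f(q)+O_\gamma(\zeta^{r-1})=k+f(\zeta)+O_\gamma(\zeta^{r-0.95}),$$
which is the upper bound.

\medskip
It remains to prove \textbf{(d)}. It suffices to show that every sequence of pairs
$(k,\gamma)$ with $k\to\infty$ has a subsequence along which the formula holds. If
$\gamma$ is constant, we use \textbf{(c)}. So let $\gamma\to\infty$, and put
$y=k^{1/\gamma}$ and $X=k/(y-1)$. Since $c_\gamma\to1$, we have to prove
$n(k,\gamma)-k=(1+o(1))X$.

We have $\Psi(z)-k=\sum_{i=1}^r z^i+K\sum_{i=1}^r z^{-i}$. The first summand is
increasing in $z$, the second is decreasing, and they are equal at $z=K^{1/\gamma}$.
Hence by \textbf{(a)}
$$n(k,\gamma)-k\ge\sum_{i=1}^rK^{i/\gamma}=\frac{K-K^{1/\gamma}}{K^{1/\gamma}-1}
\ge\frac{K-\sqrt K}{y-1}=(1-o(1))X.$$
For the upper bound we pass to a subsequence that falls under one of three cases. In
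the first two we fix $0<\varepsilon<1/2$ and let $\varepsilon\to0$ at the end.

\medskip
\textsc{Case I}: $y\to\infty$.

Take a prime $q$ between $(1-2\varepsilon)y$ and $(1-\varepsilon)y$. By \eqref{eq:up}
we have $n(k,\gamma)-k\le k/(q-1)+3q^r$. Here $q^r\le(1-\varepsilon)^rk/y=o(X)$, so
$$n(k,\gamma)-k\le\Bigl(\frac1{1-2\varepsilon}+o(1)\Bigr)X.$$

\textsc{Case II}: $y\le Y$ for some constant $Y$, and $\gamma\le\sqrt k$.

We use Construction 2 with $z=y^{1-\varepsilon}$. From $y-1\le y\ln y$ we get
$X\ge k\gamma/(Y\ln k)$, and in particular $r=o(X)$. From $z-1\ge\ln z$ we get
$v=O(k^{3/2})$, hence $m=O(\gamma k^{1-\varepsilon}\ln k)=o(X)$. By the mean value
theorem, $z-1\ge(1-\varepsilon)Y^{-\varepsilon}(y-1)$. Thus \eqref{eq:rand} gives
$$n(k,\gamma)-k\le\Bigl(\frac{Y^\varepsilon}{1-\varepsilon}+o(1)\Bigr)X.$$

\textsc{Case III}: $\gamma>\sqrt k$.

Now $X=(1+o(1))k\gamma/\ln k$. For $\gamma_0=\lfloor k^{1/4}\rfloor$, Case II gives
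$n(k,\gamma_0)\le(1+o(1))k\gamma_0/\ln k$. The domination number is additive over
disjoint unions, so
$$n(k,\gamma)\le\lceil\gamma/\gamma_0\rceil\, n(k,\gamma_0)\le(1+o(1))X.$$
This completes the proof of \tref{main}.\hfill$\qed$

\subsection{The proof of \pref{plane}}

Here $r=2$ and $K=(2q-3)q^2$. The inequality follows from \eqref{eq:low} and
\eqref{eq:gap}. If a plane of order $q$ exists, then using it in Construction 1 gives
equality.

Suppose conversely that equality holds, and put $m_0=q^2+q+1$ and $d_0=(2q-3)(q+1)$.
The blocks of \lref{red}\,(i) then satisfy $m+d=m_0+d_0$. The function $g$ above is
convex and $g'(\ln q)>0$, so $\Psi$ is strictly increasing on $[q,\infty)$. Hence
\eqref{eq:low} implies $m\le m_0$.

Put $p=d/(K+d)$, $a=mp$ and $h=m-a$, so that $d=Ka/h$. Let $w$ be the weight function
on at most $m$ points obtained in the proof of \lref{cover}. By \eqref{eq:avg} we have
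$a\ge2$. From \eqref{eq:local} we get
$$\frac{p-w_x}{1-p}\ge\frac1{\deg x-1}\ge\frac{2q-\deg x}{q(q-1)},$$
where the second step is equivalent to $(\deg x-q)(\deg x-q-1)\ge0$. Averaging with
the weights $w_x$ and using \eqref{eq:avg}, we obtain
\begin{equation}\label{eq:chord}
\frac{a-1}{h}\ge\frac{p-\sum_xw_x^2}{1-p}\ge\frac{2q-a}{q(q-1)}.
\end{equation}

Assume first that $a<q+1$. Then $h\le\eta(a):=q(q-1)(a-1)/(2q-a)$. The function
$\eta(a)^2/a$ is increasing on $(1,2q)$, so $\eta(a)^2/a\le q^4/(q+1)<K$. As
$h+Ka/h$ is decreasing in $h$ for $0<h\le\sqrt{Ka}$, it follows that
$$m+d=a+h+\frac{Ka}{h}\ge G(a):=a+\eta(a)+\frac{Ka}{\eta(a)}.$$
Both $\eta(a)$ and
$$\frac a{\eta(a)}=\frac1{q(q-1)}\Bigl(2q-1-a+\frac{2q-1}{a-1}\Bigr)$$
are convex on $(1,2q)$, hence so is $G$. Direct computation gives
$$G(q+1)=m_0+d_0,\qquad G'(q+1)=-1+\frac3q+\frac3{q-1}<0,$$
where we used $q\ge7$. So $G(a)>m_0+d_0$, a contradiction.

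Therefore $a\ge q+1$, and
$$m+d=m+\frac{Ka}{m-a}\ge m+\frac{K(q+1)}{m-q-1}.$$
Since $q^4<K(q+1)$, the right side is strictly decreasing in $m$ on $(q+1,m_0]$, and at
$m_0$ it equals $m_0+d_0$. This forces $m=m_0$ and $a=q+1$. Both ends of
\eqref{eq:chord} now equal $1/q$, so $\sum w_x^2=1/m_0$. Thus $w$ is uniform on exactly
$m_0$ points, and every block contains at most $q+1$ of them. The $m_0$ blocks cover all
$\binom{m_0}2=m_0\binom{q+1}2$ pairs of these points, so they form a projective plane
of order $q$.\hfill$\qed$

\section{Multiple domination}\label{sec:multi}

\subsection{The constant $\lambda(\ell,r)$}

Let $T(\ell,r)$ be the limit, as $N\to\infty$, of the least edge density of an
$r$-uniform hypergraph on $N$ vertices in which every $\ell$-set contains an edge. We
use de Caen's bound \cite{dC}, which says that
$T(\ell,r)\ge\binom{\ell-1}{r-1}^{-1}$. For $r=1$ and for $\ell=r$ this is trivial.

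\begin{lemma}\label{lem:lambda}
For $\ell\ge r\ge1$ we have
$\binom{\ell-1}{r-1}^{-1}\le T(\ell,r)\le\lambda(\ell,r)\le1$, and for $r\ge2$ also
$$\lambda(\ell,r)\le\Bigl\lfloor\frac{\ell-1}{r-1}\Bigr\rfloor^{1-r}.$$
In particular, $\lambda(r,r)=\lambda(\ell,1)=1$ and $\lambda(\ell,2)=1/(\ell-1)$, and
$\lambda(\ell,r)=\Theta(\ell^{1-r})$ for fixed $r$.
\end{lemma}

\begin{proof}
Take an $(\ell,r)$-system with parameters $v,m,d$, and replace each point by $N$
copies. At most $m\binom{dN}r$ of the $r$-sets lie in a block, and every $\ell$-set
contains one of them. Letting $N\to\infty$ gives $T(\ell,r)\le m(d/v)^r$.

A single point with a single block shows $\lambda(\ell,r)\le1$. For $r\ge2$, take
$a=\lfloor(\ell-1)/(r-1)\rfloor$ points, with the singletons as blocks. Since
$\ell>a(r-1)$, this is an $(\ell,r)$-system, and so $\lambda(\ell,r)\le a^{1-r}$.
\end{proof}

\subsection{The proof of \tref{multi}}

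Put $\ell=\gamma-1$, so that $\ell-r=s-1$, and write $\lambda=\lambda(\ell,r)$. The
stated values and the order of magnitude of $C(\gamma,s)$ follow from \lref{lambda}. It
remains to bound $n(k,\gamma,s)$ from above and $n_\times(k,\gamma,s)$ from below.
Blowing up a fixed system, and treating repeated points separately, are ideas that
also appear in Sidorenko's proof \cite{S} that lottery numbers with a fixed block size
have a limit density.

\medskip
\textbf{Construction 3.} Fix an $(\ell,r)$-system on a set $P_0$ with parameters
$v_0,m_0,d_0$, and put $p_0=d_0/v_0$. For large $k$ choose a prime $q\ge\gamma$ with
$$q=(1+o(1))\Bigl(\frac{kp_0}{rm_0}\Bigr)^{\frac1{r+1}},$$
and let $t=\lceil k/(v_0q^r)\rceil$. Note that $t\to\infty$. The point set is
$P=P_0\times PG(r,q)\times\{1,\dots,t\}$. The blocks are the sets
$B_0\times\Pi\times\{1,\dots,t\}$, where $B_0$ is a block of the given system and
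$\Pi$ is a hyperplane. The number of blocks and their largest size are
$$m=m_0\theta_r(q)=(1+o(1))m_0q^r,\qquad d=d_0t\theta_{r-1}(q)=(1+o(1))\frac{kp_0}q,$$
and we have $|P|-d\ge v_0tq^r\ge k$.

We check the condition of \lref{red}\,(ii). Let $D\subset P$ with $|D|\le\ell$. List
the first coordinates of the elements of $D$, and extend the list arbitrarily to length
$\ell$. Some block $B_0$ misses at most $s-1$ of its terms. So there is $D'\subset D$
of size $\max\{0,|D|-s+1\}$ all of whose first coordinates lie in $B_0$. Every
hyperplane $\Pi$ through the second coordinates of $D'$ yields a block that contains
$D'$, and this block is good for $D$. If $|D|=\ell$, then $|D'|=r$, and there is at
least $1=\gamma-|D|$ such hyperplane. If $|D|<\ell$, then $|D'|\le r-1$, and there are
at least $q+1>\gamma$ of them. Hence
$$n(k,\gamma,s)-k\le m+d=(1+o(1))\,c_{r+1}\,(m_0p_0^r)^{\frac1{r+1}}\,k^{\frac r{r+1}}.$$
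Since $m_0p_0^r$ can be taken arbitrarily close to $\lambda$, the upper bound follows.

\medskip
For the lower bound, take the $m$ blocks of size $d\ge r$ on $v=k-1+d$ points given by
\lref{red}\,(i). Every $\ell$-set has at least $r$ of its points in one block. By the
upper bound, $d=O(k^{r/(r+1)})$, so $\rho:=v/d\to\infty$.

We turn this family into an $(\ell,r)$-system by adding $O(\rho^{r-1})$ blocks of size
at most $d$. If $r=1$, then at most $\ell-1$ points lie in no block, and we add them as
singletons. If $r\ge2$, we split the points into at most $2r\rho+1$ parts of size at
most $\lfloor d/r\rfloor$, and add all unions of at most $r-1$ parts. A sequence of
$\ell$ distinct points is served by an old block. A sequence with a repetition has $r$
terms that take at most $r-1$ values, so it is served by a new block.

The definition of $\lambda$ now gives $m+O(\rho^{r-1})\ge\lambda\rho^r$. As $v\ge k$
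and $\lambda>0$, we get $md^r\ge(\lambda-o(1))k^r$. By the inequality between the
arithmetic and geometric means,
$$n_\times(k,\gamma,s)-k+1=m+r\cdot\frac dr\ge c_{r+1}(md^r)^{\frac1{r+1}}
\ge\bigl(C(\gamma,s)-o(1)\bigr)k^{\frac r{r+1}}.$$
This completes the proof.\hfill$\qed$

\section{Final remarks and open problems}\label{sec:final}

The failure of the lower bound in \eqref{eq:old} can be checked by hand. Take ten
disjoint Fano planes, replace each point by $46$ copies, and use the $70$ lines as
blocks. Let $s=10$ and $\gamma=12$. Among any $11$ points two lie on a common line, so
every $11$-set has a good block. Every $10$-set has at least three good blocks, and for
smaller sets all blocks are good. \lref{red}\,(ii) with $d=138$ gives
$n(3083,12,10)\le3290$, while $3083+3083^{2/3}>3294$.

\tref{multi} gives an explicit coefficient when $s=1$ or $\gamma\le s+2$. In the other
cases we have not evaluated $\lambda(\gamma-1,\gamma-s)$, and \lref{lambda} determines
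it only up to a factor that depends on $\gamma-s$. Tur\'an's conjecture
$T(\ell,3)=4/(\ell-1)^2$ would imply, by \lref{lambda}, that
$\lambda(\ell,3)=4/(\ell-1)^2$ for odd $\ell$. This would give $C(s+3,s)$ for every odd
$s$. It would be interesting to prove this consequence directly, and also to find
$\lambda(4,3)$.

For fixed $\gamma$, our proof of \tref{main}\,(c) shows
$n(k,\gamma)-\Phi(k,\gamma)=O_\gamma(k^{1-1.95/\gamma})$, where the exponent comes from
the gaps between primes. By part \textbf{(b)} the difference is less than $1$ for
infinitely many $k$. We do not know whether it is always $o(k^{1-2/\gamma})$.

\end{document}
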